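\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{ml}{Main Lemma}
\newtheorem{lem}{Lemma}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\Cone}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}


\title[David type Siegel disks of the sine family]{A short proof for David type Siegel disks of the sine family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G. Zhang proved that if the partial quotients of $\theta$ satisfy
$\log a_n=O(\sqrt n)$, then the Siegel disk of $e^{2\pi i\theta}\sin z$
is bounded by a Jordan curve containing the critical points $\pm\pi/2$
and no others. We give a short proof of this theorem. The difficult step
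is the area estimate needed for trans-quasiconformal surgery. We obtain
it from a Harnack inequality for the time that orbits spend near a given
point. This reduces the estimate to one linear inequality for a sequence
of numbers attached to the critical point.
\end{abstract}

\maketitle

\section{Introduction}

Trans-quasiconformal surgery goes back to Ha\"{\i}ssinsky \cite{Ha}.
Petersen and Zakeri \cite{PZ} used it to show that almost every quadratic
Siegel disk is a Jordan domain. Their result covers the irrational numbers
$\theta=[a_1,a_2,\dots]$ with $\log a_n=O(\sqrt n)$. These form a set of
full measure in $(0,1)$ and are said to be of \emph{David type}.

The surgery starts from a map which is holomorphic outside the unit disk
and restricts to a critical circle map on the unit circle. Inside the disk
one glues in a rotation, by means of a homeomorphism of unbounded
dilatation. The Beltrami differential of this homeomorphism is then spread
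to all the preimages of the disk. The result can be integrated provided
that its dilatation is large only on a very small set. So one has to bound
the area of the set of points which land in a given small subset of the disk.

In \cite{PZ} this bound comes from Petersen's puzzle. Zhang \cite{Zh2} found
a way to do without the puzzle, and answered a question of Petersen as follows.

\begin{thm}[Zhang]\label{main}
Suppose that $\theta\in(0,1)$ is an irrational number of David type. Then
$f_\theta(z)=e^{2\pi i\theta}\sin z$ has a Siegel disk centered at $0$
whose boundary is a Jordan curve. The critical points of $f_\theta$ on this
curve are precisely $\pi/2$ and $-\pi/2$.
\end{thm}

The bounded type case had been settled in \cite{Zh0,Zh1}, and the method
of \cite{Zh2} was later applied to polynomials in \cite{Zh3}. For recent work
on neutral polynomials, and on bounded type Siegel disks of entire maps, see
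\cite{DLZ} and \cite{YZZ} respectively. We know of no proof of
Theorem~\ref{main} other than Zhang's.

The purpose of this paper is to give a simpler one. Zhang attaches a pair
of domains of bounded geometry to each point that lands close to the circle.
The pairs are built case by case from Yoccoz's cells, and their areas are
added up with a Vitali type covering lemma. We add up first. The sum of the
forward images of area is a single measure, and its density satisfies a
Harnack inequality. After that, only the masses of a sequence of annular
sectors at the critical point need to be estimated. The pairs, the covering
lemma and the geometry of the cells are no longer needed. The rest of the proof
is shorter too: we use one premodel instead of two, and we recognize the
straightened map by lifting an isotopy.

Apart from textbook material we quote four results, all of which are also
quoted in \cite{Zh2}: David's theorem, Yoccoz's linearization theorem, the
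real bounds of \'Swi\c{a}tek and Herman, and Yoccoz's extension theorem.
None of them concerns orbits outside the unit disk. No lemma of \cite{Zh2}
is used.

Several ideas are borrowed. The premodel is of the kind invented by
Ch\'eritat \cite{Ch,CE}. From \cite{Zh2} we take the substitution $w=z^2$,
and the idea of surrounding the circle by hyperbolic neighborhoods of dynamical
intervals, which the Schwarz lemma makes almost backward invariant.
The form of the Main Lemma, the plan of proving geometric decay by comparing
levels, and the proof of Lemma~\ref{entire} come from \cite{PZ}.
The way we solve the final inequality is a form of Widman's hole-filling
trick \cite{Wi}. Lifting isotopies is a standard device in transcendental
dynamics \cite{EL}.

\section{Outline of the proof of Theorem 1}

We write $\Delta$ for the open unit disk, $\T$ for its boundary,
$\Omega=\C\setminus\overline\Delta$, and $\HH$ for the upper half plane.
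The disk of center $a$ and radius $r$ is $B(a,r)$, and
$R_\tau(z)=e^{2\pi i\tau}z$. The symbol $|\cdot|$ stands for the Euclidean area
of a plane set or the length of an interval, and $\|x\|=\dist(x,\Z)$.
The constants implied by $\lesssim$ and $\asymp$ may depend on the map under
consideration, but not on points, sets or indices.

Put
$$
S(w)=\sin^2\sqrt w=w-w^2/3+\cdots,\qquad \tau\equiv2\theta\pmod 1,
\qquad F=e^{2\pi i\tau}S .
$$
Then $f_\theta(z)^2=F(z^2)$. We shall work with $F$ and return to $f_\theta$
only at the end of \S7.

In \S3 and \S4 we recall David's theorem and the real bounds. In \S5 we
construct a holomorphic map $g:\Omega\to\C$ whose boundary values form a
critical circle map of rotation number $\tau$. The iteration of $g$ stops
when an orbit leaves $\Omega$. Thus $g^{-k}(E)$ is the set of points $z$ with
$z,\dots,g^{k-1}(z)\in\Omega$ and $g^k(z)\in E$. On $\Omega$ we use the measure
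$$
d\sigma=|z|^{-4}\,dx\,dy ,
$$
which has mass $\pi$ and dominates the spherical area $(1+|z|^2)^{-2}dx\,dy$.
The area estimate reads as follows. It holds for every irrational rotation
number.

\begin{ml}
There is $\beta>0$ such that for all Borel sets $E\subset\Delta$,
$$
\sigma\Big(\bigcup_{k\ge1}g^{-k}(E)\Big)\lesssim |E|^\beta .
$$
\end{ml}

Assuming this, we construct an invariant David Beltrami differential in \S6
and prove Theorem~\ref{main} in \S7.

The Main Lemma is proved in \S8, by studying the measure
$m=\sum_{k\ge0}g^k_*\sigma$ on $\Omega$. Let $b_k$ be its mass in an annular
sector at the critical point, at the $k$-th dynamical scale. A definite part of
each sector is mapped into $\Delta$, and an orbit can visit this part only once.
Hence $\sum_{k\ge n}b_k$ is controlled by the measure of the points whose orbits
enter a thin neighborhood $W_n$ of $\T$. An orbit can enter $W_n$ only from a
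fixed cone at the critical point, and only from a small part of each sector.
This gives
$$
\sum_{k\ge n}b_k\lesssim\delta^n+\sum_{k<n}\delta^{n-k}b_k
$$
with $\delta<1$. This inequality forces $b_k$ to decay geometrically, and the
Main Lemma follows.

\section{David's integrability theorem}

Let $\mu$ be a Beltrami differential on a domain $X\subset\widehat\C$, with
$|\mu|<1$ almost everywhere, and let $K_\mu=(1+|\mu|)/(1-|\mu|)$. We call $\mu$
\emph{David} if there are $C,\alpha>0$ such that the spherical area of
$\{K_\mu>t\}$ is at most $Ce^{-\alpha t}$ for all $t\ge1$. In that case $K_\mu$
is locally integrable. A \emph{solution} for $\mu$ is an orientation preserving
homeomorphism $\varphi$ from $X$ onto a domain in $\widehat\C$ which is of class
$W^{1,1}_{\rm loc}$ and satisfies $\overline\partial\varphi=\mu\,\partial\varphi$
almost everywhere.

\begin{thm}[David \cite{Da}; see also \cite{PZ}]\label{David}
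A David Beltrami differential on $X$ has a solution. If $\varphi_1$ and
$\varphi_2$ are two solutions, then $\varphi_2\circ\varphi_1^{-1}$ is conformal.
\end{thm}

\section{Real bounds}

By a \emph{critical circle map} we mean an orientation preserving real analytic
homeomorphism $g$ of $\T$ whose only critical point is $1$, with local degree
three. Suppose that its rotation number $\tau$ is irrational, and let $q_n$ be the
denominators of the convergents of $\tau$. By Yoccoz's linearization theorem
\cite{Yo}, $g$ is topologically conjugate to $R_\tau$. Below,
$[z,g^{\pm q_n}(z)]$ is the arc that corresponds to the shorter arc under the
conjugacy.

\begin{thm}[\'Swi\c{a}tek--Herman; see {\cite[\S3]{dFdM}}, {\cite[\S2]{PZ}}]\label{SH}
There is $K>1$ such that, for all $n\ge1$ and $z\in\T$, the lengths of the two
arcs in each of the following pairs have ratio between $1/K$ and $K$:
\begin{itemize}
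\item[1.] $[z,g^{-q_n}(z)]$ and $[z,g^{q_n}(z)]$;
\item[2.] $[1,g^{q_n}(1)]$ and $[1,g^{q_{n+1}}(1)]$.
\end{itemize}
\end{thm}

We use the coordinate $z=\Pi(\zeta)=e^{-2\pi i\zeta}$, in which $\HH$ covers
$\Omega$. Let $G$ be a lift of $g$. It is holomorphic in a strip around $\R$ and
increasing on $\R$, and its real critical points are the integers. The conjugacy
lifts to an increasing homeomorphism $h$ of $\R$ such that $h(x+1)=h(x)+1$ and
$h\circ G-h$ is constant. For $n\ge1$ and $x\in\R$ put
$$
\epsilon_n=\|q_{2n}\tau\|,\qquad
J_n(x)=\{x'\in\R:|h(x')-h(x)|<\epsilon_n\},
$$
$$
d_n(x)=\dist(x,\partial J_n(x)),\qquad r_n=d_n(0).
$$
Then $G(J_n(x))=J_n(G(x))$. Since we use only even indices, we have
$\epsilon_n>2\epsilon_{n+1}$.

\begin{lem}\label{real}
There is $0<\lambda<1$ such that for all $n\ge1$ and $x,x'\in\R$:
\begin{itemize}
\item[1.] $d_n(x')\asymp|J_n(x)|$ whenever $x'\in\overline{J_n(x)}$;
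\item[2.] $d_{n+1}(x)\le\lambda\, d_n(x)$;
\item[3.] $d_n(x')\lesssim d_n(x)+|x-x'|$;
\item[4.] $r_{n+1}\asymp r_n$.
\end{itemize}
\end{lem}

\begin{proof}
Say that an interval has level $n$ if its image under $h$ has length $\epsilon_n$.
By Theorem~\ref{SH}(1), the lengths of two adjacent intervals of level $n$ have ratio
at most $K$. In particular $d_n(x)\asymp|J_n(x)|$.

If $x'\in\overline{J_n(x)}$, then $J_n(x')$ is covered by $J_n(x)$ and the two
intervals of level $n$ adjacent to it. So $|J_n(x')|\lesssim|J_n(x)|$, and (1) follows
by symmetry. On each side of $x$, the interval $J_n(x)$ contains the corresponding
half of $J_{n+1}(x)$ together with the next interval of level $n+1$. This gives (2)
with $\lambda=K/(K+1)$. Assertion (3) is trivial if $|x-x'|\ge d_n(x')$. Otherwise
$x\in J_n(x')$ and it follows from (1). For (4), apply Theorem~\ref{SH}(2) twice.
\end{proof}

\section{The premodel $g$}

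The entire function $S$ has simple critical points at $(k\pi/2)^2$, $k\ge1$, and no
others. Its critical values are $0$ and $1$. Like $\sin^2$, it is a branched covering
of $\C$: over a small disk around any point, every component of the preimage is mapped
properly, with degree one or two.

The function $s(w)=(\arcsin\sqrt w)^2$ is holomorphic in $\Delta$, continuous on
$\overline\Delta$, and satisfies $S\circ s=\mathrm{id}$. Hence $D=s(\Delta)$ is a Jordan
domain containing $0$, and $S:\overline D\to\overline\Delta$ is a homeomorphism. The only
critical point of $S$ in $\overline D$ is $c=s(1)=\pi^2/4$.

Let $\psi:\Omega\to\C\setminus\overline D$ be the conformal isomorphism which fixes
$\infty$ and whose homeomorphic extension to $\T$ has $\psi(1)=c$. For $v\in\T$ put
$$
g=v\,S\circ\psi .
$$

\begin{lem}\label{model}
The map $g:g^{-1}(\Omega)\to\Omega$ is an unbranched covering, and $g|\T$ is a critical
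circle map. One can choose $v$ so that $g|\T$ has any given rotation number.
\end{lem}

\begin{proof}
The first assertion holds because $S$ is an unbranched covering over $\Omega$ and
$S^{-1}(\Omega)$ misses $\overline D$.

The map $g|\T$ is an orientation preserving homeomorphism of $\T$, so $g$ extends across
$\T$ by reflection. Let $d$ be the local degree at $z\in\T$. Near $z$ the preimage of $\T$
consists of $2d$ arcs issuing from $z$. Two lie on $\T$, and by symmetry $d-1$ lie in
$\Omega$. The latter correspond under $\psi$ to the arcs of
$S^{-1}(\T)\setminus\partial D$ issuing from $\psi(z)$. There are two of these if
$\psi(z)=c$ and none otherwise. So $d=3$ at $1$ and $d=1$ elsewhere.

Finally, the rotation number is a continuous function of $v$ of degree one.
\end{proof}

We fix $v$ so that the rotation number is $\tau$.

\begin{lem}\label{arith}
If $\theta$ is of David type, so is $\tau$.
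\end{lem}

\begin{proof}
Denote the partial quotients and the denominators by $a_n,q_n$ for $\tau$, and by
$a'_j,q'_j$ for $\theta$. For large $n$ define $j=j(n)$ by $q'_j\le2q_n<q'_{j+1}$. By the
best approximation property,
$$
\frac1{q_{n+1}}>\|q_n\tau\|=\|2q_n\theta\|\ge\|q'_j\theta\|>\frac1{2q'_{j+1}} .
$$
So $q_{n+1}<2q'_{j+1}$. It follows that
$$
a_{n+1}\le q_{n+1}/q_n\le4q'_{j+1}/q'_j\le4(a'_{j+1}+1).
$$
It also follows that $2q_{n+1}<4q'_{j+1}\le q'_{j+5}$, so that $j(n+1)\le j(n)+4$. Thus
$j(n)=O(n)$, and $\log a_{n+1}=O(\sqrt n)$.
\end{proof}

\section{Yoccoz's extension and the invariant Beltrami differential}

The next theorem is due to Yoccoz. A proof is given in the appendix of \cite{PZ}.

\begin{thm}[{\cite[Theorem C]{PZ}}]\label{ext}
Let $g$ be a critical circle map whose rotation number $\tau$ is of David type. There is
a homeomorphism $H$ of $\overline\Delta$ such that $H\circ g=R_\tau\circ H$ on $\T$ and
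$H|\Delta$ is a solution for a David Beltrami differential $\mu_H$.
\end{thm}

By Lemmas~\ref{model} and~\ref{arith} this applies to our premodel. We may assume
$H(0)=0$, after precomposing $H$ with a diffeomorphism of the disk which is the identity
near $\T$. Define
$$
\widetilde g=\begin{cases} g&\text{on }\overline\Omega,\\
H^{-1}\circ R_\tau\circ H&\text{on }\overline\Delta,\end{cases}
\qquad\quad
\Psi=\begin{cases}\psi&\text{on }\overline\Omega,\\
s(\widetilde g/v)&\text{on }\overline\Delta.\end{cases}
$$
Then $\Psi$ is an orientation preserving homeomorphism of $\C$, and
\begin{equation}\label{factor}
\widetilde g=v\,S\circ\Psi,\qquad \Psi(0)=0,\qquad\Psi(1)=c .
\end{equation}

Let $\mu=\mu_H$ on $\Delta$, let $\mu=(g^k)^*\mu_H$ on $g^{-k}(\Delta)$ for $k\ge1$, and
let $\mu=0$ elsewhere. Then $g^*\mu=\mu$ almost everywhere in $\Omega$.

\begin{lem}\label{mu}
The Beltrami differential $\mu$ is David on $\widehat\C$.
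\end{lem}

\begin{proof}
For $t\ge1$ let $E_t=\{z\in\Delta:K_{\mu_H}(z)>t\}$, so that $|E_t|\lesssim e^{-\alpha t}$
for some $\alpha>0$. Holomorphic pull-back preserves dilatation. Hence, up to a null set,
$\{K_\mu>t\}$ is the union of $E_t$ and the sets $g^{-k}(E_t)$, $k\ge1$. By the Main Lemma
its spherical area is $\lesssim e^{-\alpha t}+e^{-\alpha\beta t}$.
\end{proof}

\section{Proof of Theorem 1}

Let $\varphi:\widehat\C\to\widehat\C$ be the solution for $\mu$ that fixes $0$, $v$ and
$\infty$. By Theorem~\ref{David}, $\varphi\circ H^{-1}$ is conformal on $\Delta$.

\begin{lem}\label{entire}
The map $T=\varphi\circ\widetilde g\circ\varphi^{-1}$ is entire.
\end{lem}

\begin{proof}
By \eqref{factor}, every point outside a discrete set is the center of a disk $B$ on which
$u=\varphi\circ\widetilde g$ is an orientation preserving homeomorphism. On $B\cap\Omega$ we
have $u=\varphi\circ g$, and on $B\cap\Delta$ we have
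$u=(\varphi\circ H^{-1})\circ R_\tau\circ H$. In both cases $u$ is of class
$W^{1,1}_{\rm loc}$ and satisfies $\overline\partial u=\mu\,\partial u$. Since
$|Du|^2=K_\mu\Jac u$,
$$
\Big(\int_{B\setminus\T}|Du|\Big)^2\le\int_BK_\mu\cdot\int_{B\setminus\T}\Jac u
\le|u(B)|\int_BK_\mu<\infty .
$$
Now $u$ is continuous, and a line meets $\T$ in at most two points. So $u$ is absolutely
continuous on almost every horizontal and vertical line in $B$, and $u\in W^{1,1}(B)$.
By Theorem~\ref{David}, $T=u\circ\varphi^{-1}$ is conformal on $\varphi(B)$. The remaining
points are isolated and $T$ is continuous, so they are removable.
\end{proof}

\begin{lem}\label{conj}
There is a homeomorphism $\Phi$ of $\C$ with $\Phi\circ\widetilde g=F\circ\Phi$,
$\Phi(0)=0$ and $\Phi(1)=c$.
\end{lem}

\begin{proof}
An orientation preserving homeomorphism of the sphere that fixes three points is isotopic
to the identity relative to them \cite[Proposition 2.3]{FM}. Let $\varphi_t$ be such an
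isotopy from the identity to $\varphi$, relative to $\{0,v,\infty\}$.

The map $M=vS$ is an unbranched covering over $\C\setminus\{0,v\}$. So there is an isotopy
$\chi_t$ of $\C\setminus M^{-1}\{0,v\}$, starting at the identity, with
$\varphi_t\circ M=M\circ\chi_t$. Let $p\in M^{-1}\{0,v\}$. If $z$ is close to $p$, the path
$t\mapsto\varphi_t(M(z))$ stays close to $M(p)$, and therefore its lift stays close to $p$.
Thus $\chi_1$ extends to a homeomorphism $\chi$ of $\C$ which fixes every such $p$. In
particular it fixes $0$ and $c$.

Put $\Phi=\chi\circ\Psi$ and $\Lambda=\Phi\circ\varphi^{-1}$. Then $\Phi(0)=0$, $\Phi(1)=c$,
and by \eqref{factor}
$$
T=\varphi\circ M\circ\Psi\circ\varphi^{-1}=M\circ\Lambda .
$$
As $T$ and $M$ are entire, the homeomorphism $\Lambda$ is holomorphic off a discrete set, and
hence everywhere. It fixes $0$, so $\Lambda(w)=aw$ for some $a\ne0$. Therefore
$$
\Phi\circ\widetilde g\circ\Phi^{-1}=\Lambda\circ T\circ\Lambda^{-1}=av\,S .
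$$
The conformal map $\Phi\circ H^{-1}=\Lambda\circ\varphi\circ H^{-1}$ fixes $0$ and conjugates
$R_\tau$ to $avS$. Since $S'(0)=1$, we get $av=e^{2\pi i\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{conj}, $\Phi(\Delta)$ is an $F$-invariant Jordan domain which contains $0$ and
has $c$ on its boundary, and $F$ is injective on its closure. Hence
$$
\Sigma=\{z:z^2\in\Phi(\Delta)\}
$$
is a Jordan domain with $0\in\Sigma$, $\pm\pi/2\in\partial\Sigma$ and
$f_\theta(\Sigma)\subset\Sigma$. By the Schwarz lemma, $f_\theta|\Sigma$ is conformally
conjugate to $R_\theta$. So $f_\theta$ has a Siegel disk $\Sigma_0\supset\Sigma$.

In the linearizing coordinate of $\Sigma_0$, the invariant domain $\Sigma$ is a round disk.
If it were a proper subdisk, then $\partial\Sigma$ would lie in $\Sigma_0$. This is impossible,
since $\Sigma_0$ contains no critical point. Thus $\Sigma=\Sigma_0$.

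If $z\in\partial\Sigma$ is a critical point of $f_\theta$, then $\sin^2z=1$, so $F(z^2)=F(c)$.
By injectivity $z^2=c$, that is, $z=\pm\pi/2$.
\end{proof}

\section{Proof of the Main Lemma}

We shall use two elementary facts. First, for $0<\alpha\le2$,
\begin{equation}\label{rearr}
\int_X|z|^{\alpha-2}\,dx\,dy\lesssim|X|^{\alpha/2},
\end{equation}
because among sets of given area the integral is largest for a disk centered at $0$. Second,
if $P$ is holomorphic near a compact set $Q$, with local degrees at most $d$, then
\begin{equation}\label{power}
|Q\cap P^{-1}(E)|\lesssim|E|^{1/d}\qquad\text{for Borel sets }E\subset B(0,2).
\end{equation}
Indeed, local coordinates reduce this to the maps $z\mapsto z^j$ with $j\le d$, and for them it
is \eqref{rearr} with $\alpha=2/j$.

\subsection{The measure $m$}

Let $U=g^{-1}(\Delta)\subset\Omega$, and for Borel sets $X\subset\Omega$ put
$$
m(X)=\sum_{k\ge0}\sigma(g^{-k}(X)).
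$$
An orbit visits $U$ at most once. So for $X\subset U$ the sets $g^{-k}(X)$ are disjoint, and
\begin{equation}\label{once}
m(X)=\sigma\{z:\text{the orbit of $z$ meets }X\}\le\pi\qquad(X\subset U).
\end{equation}
In particular, the Main Lemma asserts that $m(g^{-1}(E))\lesssim|E|^\beta$.

\begin{lem}[Harnack inequality]\label{harnack}
The measure $m$ has a locally bounded density. If $\Theta:B(a,2r)\to\Omega$ is univalent, then
the density of $m$ in the coordinate $\Theta$ varies on $B(a,r)$ by at most an absolute factor.
\end{lem}

\begin{proof}
By Lemma~\ref{model}, every inverse branch $\gamma$ of every iterate $g^k$, $k\ge0$, is defined
and univalent on the image of $\Theta$, with values in $\Omega$. As $\sigma$ is the pull-back of
Euclidean area by $1/z$, the density in question is
$$
\sum_\gamma\Big|\Big(\frac1{\gamma\circ\Theta}\Big)'\Big|^2 .
$$
Koebe's distortion theorem applies to each term, and gives the second assertion. Consequently
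the set where the density is finite is open and closed in $\Omega$. It is nonempty by
\eqref{once}, so it is all of $\Omega$.
\end{proof}

The next lemma disposes of all points that are not close to $\T$. It is the only place in this
section where the formula for $S$ is used.

\begin{lem}\label{far}
Fix $\epsilon>0$ and let $Z=\{|z|\ge1+\epsilon\}$. Then $m(Z\cap g^{-1}(E))\lesssim|E|^{1/2}$
for all Borel sets $E\subset B(0,2)$.
\end{lem}

\begin{proof}
The map $\Theta(u)=\psi^{-1}(u^2)$ is a double covering of $\Omega$ by
$O=\{u:u^2\notin\overline D\}$, and $g(\Theta(u))=v\sin^2u$. Let
$Q=\{|\re u|\le\pi/2,\ |\im u|\le2\}$ and $E'=\{u\in Q:v\sin^2u\in E\}$. Since
$|\sin u|\ge\sinh|\im u|$, the set $\Theta^{-1}(g^{-1}(E))$ is covered by the translates
$E'+k\pi$, $k\in\Z$. By \eqref{power}, $|E'|\lesssim|E|^{1/2}$.

Let $\rho_k$ be the supremum of the density of $m$, in the coordinate $u$, over
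$(Q+k\pi)\cap\Theta^{-1}(Z)$. It suffices to show that $\sum\rho_k<\infty$. Each $\rho_k$ is
finite, being a supremum over a compact subset of $O$. For large $|k|$ the map $\Theta$ is
defined and univalent on $B(k\pi,6)$, and $Q+k\pi\subset B(k\pi,3)$. Lemma~\ref{harnack} then
gives
$$
\rho_k\lesssim m\big(\Theta(B(k\pi,1/2))\big).
$$
The sets on the right lie in $U$, because $|\sin u|<1$ on $B(k\pi,1/2)$. No point belongs to more
than two of them. So the sum is finite by \eqref{once}.
\end{proof}

\subsection{The sets $W_n$ and $V_n$}

From now on we use the coordinate $\zeta$ of \S4, and identify subsets of $\Omega$ with
$1$-periodic subsets of $\HH$. Let $\rho$ be the density of $m$ in this coordinate.

Let $W_n\subset\HH$ be the union of the open half disks with diameters $J_n(x)$, $x\in\R$. From
the definition of $d_n$ and Lemma~\ref{real}(1) we have
\begin{gather}
\HH\cap B(x,d_n(x))\subset W_n\qquad\text{for all }x\in\R,\label{inner}\\
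y\lesssim d_n(x)\qquad\text{for all }x+iy\in W_n.\label{outer}
\end{gather}
By \eqref{outer} and Lemma~\ref{real}(2), the set $W_n$, viewed in $\Omega$, has area
$\lesssim\lambda^n$. Orbits enter $W_n$ from the set
$$
V_n=g^{-1}(W_n)\setminus W_n .
$$
The following lemma, proved in \S8.4, shows that this set stays inside a fixed cone at the
critical point.

\begin{lem}\label{cone}
For all $n\ge1$ and $\zeta\in U\cup V_n$ we have $\dist(\zeta,\Z)\lesssim\im\zeta$.
\end{lem}

\subsection{Reduction of the Main Lemma to Lemma~\ref{cone}}

We represent points of $\Omega$ in the strip $|\re\zeta|\le1/2$. By Lemma~\ref{cone} there is
$0<\kappa<1/2$ such that $U$ and all the $V_n$ lie in the cone
$$
\Cone=\{\zeta\in\HH:\im\zeta\ge\kappa|\zeta|\}.
$$
Near $0$ we have $G(\zeta)=G(0)+a\zeta^3+O(\zeta^4)$ with $a>0$. Fix $n_0$ so large that
$r_{n_0}<1/2$, that $W_{n_0}$ lies in $\{|z|<2\}$, and that in the closed disk $|\zeta|\le r_{n_0}$:
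\begin{itemize}
\item $G$ is at most three-to-one, $|G(\zeta)-G(0)|\asymp|\zeta|^3$ and $|G'(\zeta)|\asymp|\zeta|^2$;
\item the sector $|\arg\zeta-\pi/2|<\pi/12$ is contained in $U$.
\end{itemize}
Lemma~\ref{far} applies to the part of $\Cone$ where $|\zeta|\ge r_{n_0}$. We cut the rest of $\Cone$
into the annular sectors
$$
A_k=\{\zeta\in\Cone:r_{k+1}\le|\zeta|<r_k\},\qquad k\ge n_0,
$$
and put $b_k=m(A_k)$. By Lemma~\ref{real}(2,4) we have $|A_k|\asymp|A_k\cap U|\asymp r_k^2$.
Applying Lemma~\ref{harnack} along a chain of boundedly many disks, we get
\begin{equation}\label{dens}
\rho\asymp b_k/r_k^2\ \text{ on }A_k,\qquad\text{and hence}\qquad b_k\asymp m(A_k\cap U).
\end{equation}

\begin{lem}\label{flux}
With $\delta=\sqrt\lambda$, we have for all $n\ge n_0$
$$
\sum_{k\ge n}b_k\lesssim\delta^n+\sum_{n_0\le k<n}\delta^{n-k}b_k .
$$
\end{lem}

\begin{proof}
The set $Y=U\cap\bigcup_{k\ge n}A_k$ lies in $W_n$ by \eqref{inner}. An orbit that meets $Y$
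either starts in $W_n$, or visits $V_n$ just before it first enters $W_n$. So \eqref{dens} and
\eqref{once} give
$$
\sum_{k\ge n}b_k\lesssim m(Y)\le\sigma(W_n)+m(V_n).
$$
We have $\sigma(W_n)\lesssim\lambda^n$. By Lemma~\ref{far}, the part of $V_n$ where
$|\zeta|\ge r_{n_0}$ has $m$-measure $\lesssim\lambda^{n/2}$. By \eqref{inner}, $V_n$ misses
$B(0,r_n)$. It remains to show that
\begin{equation}\label{part}
m(V_n\cap A_k)\lesssim\lambda^{n-k}b_k\qquad(n_0\le k<n).
\end{equation}

Let $x+iy\in G(V_n\cap A_k)$. This point lies in $W_n$, and $|x-G(0)|\lesssim r_k^3$. Also
$d_k(G(0))\le|G(J_k(0))|\lesssim r_k^3$. By \eqref{outer} and Lemma~\ref{real}(2,3),
$$
y\lesssim d_n(x)\le\lambda^{n-k}d_k(x)\lesssim\lambda^{n-k}r_k^3 .
$$
Thus $|G(V_n\cap A_k)|\lesssim\lambda^{n-k}r_k^6$. On $A_k$ the map $G$ is at most three-to-one and
$|G'|\asymp r_k^2$, so $|V_n\cap A_k|\lesssim\lambda^{n-k}r_k^2$. Now \eqref{part} follows from
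\eqref{dens}.
\end{proof}

\begin{proof}[Proof of the Main Lemma]
Write the inequality of Lemma~\ref{flux} as $t_n\le Cp_n$, where
$$
t_n=\sum_{k\ge n}b_k,\qquad p_n=\delta^n+\sum_{n_0\le k<n}\delta^{n-k}b_k .
$$
Since $t_{n+1}=t_n-b_n$ and $p_{n+1}=\delta(p_n+b_n)$, we have
$$
t_{n+1}+p_{n+1}\le t_n+p_n-(1-\delta)p_n\le\Big(1-\frac{1-\delta}{1+C}\Big)(t_n+p_n).
$$
So $b_n\le t_n$ decays geometrically. By Lemma~\ref{real}(4), $r_n$ decays at most geometrically.
Hence $b_n\lesssim r_n^\alpha$ for some $0<\alpha<2$, and by \eqref{dens}
\begin{equation}\label{decay}
\rho(\zeta)\lesssim|\zeta|^{\alpha-2}\qquad\text{on }\Cone\cap B(0,r_{n_0}).
\end{equation}

Let $E\subset\Delta$ be a Borel set. Then $g^{-1}(E)\subset U\subset\Cone$. By Lemma~\ref{far}, the
part of $g^{-1}(E)$ where $|\zeta|\ge r_{n_0}$ has $m$-measure $\lesssim|E|^{1/2}$. The remaining part
has area $\lesssim|E|^{1/3}$, by \eqref{power} applied to $\Pi\circ G$. By \eqref{decay} and
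\eqref{rearr}, its $m$-measure is $\lesssim|E|^{\alpha/6}$. The Main Lemma follows with
$\beta=\alpha/6$.
\end{proof}

\subsection{Proof of Lemma~\ref{cone}}

For $\zeta\in\HH$, let $\omega(\zeta,I)$ be the angle under which an interval $I\subset\R$ is seen from
$\zeta$. This is a bounded harmonic function of $\zeta$, and the half disk with diameter $I$ is
$\{\omega(\cdot,I)>\pi/2\}$. Let $I_0=(0,1)$, and for small $\eta>0$ consider the triangle
$$
N=\{x+iy:x\in I_0,\ 0<y<\eta\min(x,1-x)\}.
$$
We first note two properties of $G$ on $N$.

The first is that, if $\eta$ is small enough,
\begin{equation}\label{flat}
G(\zeta)\in\HH\quad\text{and}\quad\omega(G(\zeta),G(I_0))>3\pi/4\qquad(\zeta\in N).
\end{equation}
Indeed, let $\zeta=x+iy\in N$ and $t=\min(x,1-x)$. Then $G'(x)\asymp t^2$, and $|G''|\lesssim t$ on the
segment $[x,\zeta]$. Therefore $G(\zeta)-G(x)=iyG'(x)(1+O(\eta))$. This number has positive imaginary
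part and modulus $O(\eta t^3)$, whereas the distance from $G(x)$ to $\partial G(I_0)$ is $\asymp t^3$.
This proves \eqref{flat}. We now fix $\eta$.

The second is that for every open interval $I\subset I_0$,
\begin{equation}\label{schwarz}
\omega(\zeta,I)\ge\omega(G(\zeta),G(I))\qquad(\zeta\in N).
\end{equation}
To see this, note that the inverse of $G|I_0$ is holomorphic near $G(I_0)$. Since $\HH$ is simply
connected and $g$ is a covering over $\Omega$, this inverse continues to a holomorphic map $L:\HH\to\HH$.
By the identity theorem, $L\circ G=\mathrm{id}$ on $N$. The bounded harmonic function
$\omega(L(w),I)-\omega(w,G(I))$ tends to $0$ as $w$ approaches a point of $G(I)$. Its lower limit is
nonnegative at every real point outside $\overline{G(I)}$. The maximum principle, which allows finitely
many exceptional boundary points, shows that it is nonnegative on $\HH$. Taking $w=G(\zeta)$ gives
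\eqref{schwarz}.

Now we prove the lemma. Every point of $\HH$ outside $N+\Z$ satisfies the required inequality, and $N$
misses $U$ by \eqref{flat}. So we may assume that $\zeta=x+iy\in N\cap V_n$.

Since $G(\zeta)\in W_n$ and $G$ permutes the intervals $J_n(\cdot)$, one of these intervals $J$ satisfies
$\omega(G(\zeta),G(J))>\pi/2$. If $J$ were contained in $I_0$, then \eqref{schwarz} would give
$\zeta\in W_n$, which is false. Put $I=J\cap I_0$. By \eqref{flat} we have $\omega(G(\zeta),G(I))>\pi/4$.
So $I$ is nonempty, $J$ contains an integer $j$, and $\omega(\zeta,I)>\pi/4$ by \eqref{schwarz}.

Let $x_0$ be the point of $\overline I$ nearest to $\zeta$. Either $x_0=x$, or $I$ lies in the half line
that starts at $x_0$ and points away from $x$. In the second case this half line is seen from $\zeta$ under
an angle greater than $\pi/4$. In both cases
$$
|\zeta-x_0|\le\sqrt2\,y .
$$
On the other hand $\zeta\notin W_n$, so \eqref{inner} and Lemma~\ref{real}(1) give
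$$
|\zeta-x_0|\ge d_n(x_0)\asymp|J|\ge|x_0-j| .
$$
Hence $|\zeta-j|\le|\zeta-x_0|+|x_0-j|\lesssim y$. This proves Lemma~\ref{cone}, and with it the Main
Lemma and Theorem~\ref{main}.\qed

\end{document}
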